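# The exact complex convexity constants of noncommutative $L_p$-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lindenberger, Müller and Schmuckenschläger proved that the PL-convexity constant $I_{2,\alpha}(\mathbb C)$ equals $\alpha/2$ for $0<\alpha\le2$. We determine $I_{2,\alpha}(L_p(\mathcal M))$ for every noncommutative von Neumann algebra $\mathcal M$, every $0<p\le2$ and every $0<\alpha<\infty$. This includes the Schatten classes. For $1\le p\le 2$ the constant is $\min(\alpha,p)/2$. For $p<1$ the commutative constant fails for matrices; for example, $I_{2,p}(S_p)=2^{1-2/p}<p/2$. The same constants give a sharp Weissler-type inequality for operator-valued polynomials of any degree in any number of variables.

## 1. Introduction

Write $d\zeta$ for normalized Haar measure on the circle $\mathbb T$ or on $\mathbb T^d$. Let $E$ be a complex quasi-normed space and $0<\alpha<\infty$. Following Davis, Garling and Tomczak-Jaegermann [6], let $I_{2,\alpha}(E)$ be the largest $\lambda$ such that
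$$
\|A\|^2+\lambda\|B\|^2\le\Big(\int_{\mathbb T}\|A+\zeta B\|^\alpha\,d\zeta\Big)^{2/\alpha}\qquad(A,B\in E).\tag{1}
$$
We study $E=L_p(\mathcal M)$, the Haagerup $L_p$-space of a von Neumann algebra $\mathcal M$. For $\mathcal M=B(\ell_2)$ this is the Schatten class $S_p$. Only $p\le2$ is relevant to (1), since for $p>2$ already $\ell_p^2$ has constant $0$.

### Previous results

**Scalars.** The main theorem of [12] is $I_{2,\alpha}(\mathbb C)=\alpha/2$ for $0<\alpha\le2$. As noted in [11], the case $\alpha=1$ goes back to Bonami. The general case also follows from work of Weissler [15] and Janson, and was proved by Aleksandrov [1]. Weissler's theorem gives the stronger inequality
$$
\sum_n(\alpha/2)^n|a_n|^2\le\Big\|\sum_n a_nz^n\Big\|_{H^\alpha}^2 .\tag{2}
$$
By Minkowski's inequality, the scalar theorem gives $I_{2,p}(L_p)=p/2$ for commutative $L_p$-spaces. Ivanisvili, Lindenberger, Müller and Schmuckenschläger [11] extended the scalar theorem in a different direction, to spheres in $\mathbb R^n$.

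**Operators.** The best results known to me are the following.

* Haagerup showed that duals of $C^*$-algebras are complex uniformly convex (see [6]). The $H^1$ inequality of Haagerup and Pisier [9] gives the sharp value $I_{2,1}(L_1(\mathcal M))=1/2$.
* For $1<p\le2$, the sharp real convexity inequalities of Ball–Carlen–Lieb [2] and Ricard–Xu [14] give $I_{2,2}(L_p(\mathcal M))\ge p-1$.
* A theorem of Q. Xu, stated in [13, §2], gives $I_{2,p}>0$ for tracial $L_p$-spaces and all $0<p\le2$. Blower and Ransford [4] gave another proof for $S_p$, $1\le p\le2$, using Riesz measures.
* Y. Xu, Zhang and Liu [16] recently proved, for $0<p\le2$, that
$$\int_{\mathbb T}\|A+\zeta B\|_p^p\,d\zeta-\|A\|_p^p\ge\tfrac{p^2}4(\|A\|_\infty+\|B\|_\infty)^{p-2}\|B\|_2^2 .$$
This controls the Hilbert–Schmidt norm of $B$ rather than $\|B\|_p$.
* Analogues of (2), with an unspecified constant in place of $\alpha/2$, hold in uniformly PL-convex Banach spaces of power type. See Carando, Marceca and Sevilla-Peris [5, §3], and the Littlewood–Paley inequalities of Blasco and Pavlović [3].

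To my knowledge, the exact value of $I_{2,\alpha}(S_p)$ was not known for any $p\in(0,1)\cup(1,2)$.

### New results

For $0<p\le2$ and $0<\alpha<\infty$ put
$$
\Lambda(p,\alpha)=
\begin{cases}
\dfrac{\min(\alpha,p)}2, & 1\le p\le2,\\[2mm]
2^{1-2/p}, & p<1,\ \alpha\ge p,\\[1mm]
\displaystyle\min_{0\le r\le1}\frac{\frac\alpha2(1-r)^2+2r}{(1+r^p)^{2/p}}, & \alpha<p<1.
\end{cases}
$$
For example, $\Lambda(\frac12,\alpha)=\alpha(1-\alpha)/2$ for $\alpha\le\frac12$.

**Theorem 1.** *Let $0<p\le2$ and $0<\alpha<\infty$. Inequality (1) holds in every space $L_p(\mathcal M)$ with $\lambda=\Lambda(p,\alpha)$. If $\mathcal M$ is not commutative, then*
$$I_{2,\alpha}(L_p(\mathcal M))=\Lambda(p,\alpha).$$

The inequality of [12] is the case $\mathcal M=\mathbb C$, $p=2$. For $1\le p\le2$, Theorem 1 is the complex counterpart of the Ball–Carlen–Lieb theorem.

For $p<1$ we have $\Lambda(p,p)<p/2$. Hence some complex two-dimensional subspace of $S_p$ has no complex-linear isometric embedding into a commutative $L_p$-space. By contrast, Heinävaara [10] proved that every real two-dimensional subspace has a real-linear one.

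The inequality in Theorem 1 is the degree-one case of the next result.

**Theorem 2.** *Let $F(z)=\sum_{n\in\mathbb N_0^d}A_nz^n$ be a polynomial with coefficients in $L_p(\mathcal M)$, and let $0<\alpha<\infty$. If $0<p\le2$, then*
$$
\sum_n\Lambda(p,\alpha)^{|n|}\|A_n\|_p^2\le\Big(\int_{\mathbb T^d}\|F(\zeta)\|_p^\alpha\,d\zeta\Big)^{2/\alpha}.\tag{3}
$$
*If $2\le p<\infty$, the reverse inequality holds with $\max(\alpha,p)/2$ in place of $\Lambda(p,\alpha)$. Both constants are optimal for every noncommutative $\mathcal M$.*

As in [4, 12], we estimate a Laplacian and apply Green's formula. As in [2], the problem then becomes an inequality for a quadratic form with a divided-difference kernel. The main new step is Proposition 6, which reduces the case $p<1$ to a one-parameter family of $2\times2$ matrices.

## 2. The Laplacian of the norm

In Sections 2–4, $\mathcal N$ is a von Neumann algebra with a faithful normal finite trace $\tau$, not necessarily normalized, and $\|X\|_p^p=\tau(|X|^p)$. We give $M_2(\mathcal N)$ the trace $\tau_2=\operatorname{Tr}\otimes\tau$. For Schatten classes it is enough to take $\mathcal N=M_n(\mathbb C)$.

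Call $S\in\mathcal N$ *simple* if $S=\sum_i s_ie_i$ is a finite sum, where $s_i>0$ and the $e_i$ are orthogonal projections with sum $1$. Write $X_{ij}=e_iXe_j$, and define
$$
k(s,t)=\frac{s^p-t^p}{s^2-t^2},\qquad Q_S(B)=\sum_{i,j}k(s_i,s_j)\|B_{ij}\|_2^2,\qquad m_S(B)=\tau(S^{p-1}B).
$$
All difference quotients are extended to the diagonal by continuity, so $k(s,s)=\frac p2s^{p-2}$. Put
$$
H_S(B)=\|S\|_p^{2-p}\Big(Q_S(B)+\frac{\alpha-p}2\,\frac{|m_S(B)|^2}{\|S\|_p^p}\Big).
$$
This quantity is unchanged when $S$ is multiplied by a positive number.

**Proposition 3.** *Let $S$ be simple and $B\in\mathcal N$.*

1. *If $0<p\le2$, then $H_S(B)\ge\Lambda(p,\alpha)\|B\|_p^2$.*
2. *If $2\le p\le\alpha$, then $0\le H_S(B)\le\frac\alpha2\|B\|_p^2$.*

We prove this in Sections 3 and 4. First we relate it to the Laplacian.

For a nonzero projection $e\in\mathcal N$, let
$$\Omega_e=\{A\in\mathcal Ne:\ A^*A\text{ is invertible in }e\mathcal Ne\}.$$
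This set is open in $\mathcal Ne$ for the operator norm. By the holomorphic functional calculus, $A\mapsto\|A\|_p$ is smooth on it. For $A\in\Omega_e$ and $B\in\mathcal Ne$ put
$$
L(A,B)=\frac2\alpha\,\|A\|_p^{2-\alpha}\;\partial_z\partial_{\bar z}\|A+zB\|_p^\alpha\Big|_{z=0}.
$$

**Lemma 4.** *If $e=1$ and $S$ is simple, then $L(S,B)=H_S(B)$. Moreover, the bounds of Proposition 3 imply the same bounds for $L(A,B)$, for all $e$, $A\in\Omega_e$ and $B\in\mathcal Ne$.*

The computation is standard; compare [4] and [16, §2].

*Proof.* Since $\mathcal N$ is finite, $A=U|A|$ with $U$ unitary, and $L(A,B)=L(|A|,U^*B)$. Also, $L$ is norm-continuous in $A$. We may therefore assume that $A=S=\sum_{i\ge1}s_ie_i$ is simple in $e\mathcal Ne$. Put $e_0=1-e$ and $s_0=0$.

Let $f(x)=x^{p/2}$, and for $i,j\ge1$ let
$$g_{ij}=\frac{f'(s_i^2)-f'(s_j^2)}{s_i^2-s_j^2}.$$
For small self-adjoint $\Delta\in e\mathcal Ne$, expanding the resolvent in Cauchy's formula gives
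$$
\tau f(S^2+\Delta)=\tau f(S^2)+\tau(f'(S^2)\Delta)+\frac12\sum_{i,j\ge1}g_{ij}\|\Delta_{ij}\|_2^2+O(\|\Delta\|_\infty^3),
$$
with the functional calculus taken in $e\mathcal Ne$. Take $\Delta=zSB+\bar zB^*S+|z|^2B^*B$. For $u(z)=\|S+zB\|_p^p$ we obtain $u_z(0)=\frac p2\tau(S^{p-1}B)$ and
$$
u_{z\bar z}(0)=\sum_{i\ge0,\,j\ge1}f'(s_j^2)\|B_{ij}\|_2^2+\sum_{i,j\ge1}s_i^2g_{ij}\|B_{ij}\|_2^2
=\frac p2\sum_{i\ge0,\,j\ge1}k(s_i,s_j)\|B_{ij}\|_2^2 .
$$
The chain rule gives
$$(u^{\alpha/p})_{z\bar z}=\frac\alpha p\,u^{\alpha/p-1}\Big(u_{z\bar z}+\Big(\frac\alpha p-1\Big)\frac{|u_z|^2}u\Big).$$
If $e=1$, these formulas say that $L(S,B)=H_S(B)$. In general, since $Be_0=0$, they say that $L(S,B)=\lim_{\delta\downarrow0}H_{S+\delta e_0}(B)$. ∎

In Sections 3 and 4 we normalize $\tau(S^p)=1$ and abbreviate $Q=Q_S(B)$ and $m=m_S(B)$. Thus
$$H_S(B)=Q+\frac{\alpha-p}2|m|^2 .$$
Expanding the positive definite form $Q_S$ gives
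$$
Q-\frac p2|m|^2=Q_S(B-mS)\ge0.\tag{4}
$$

## 3. Proof of Proposition 3 for $p\ge1$

Put $\gamma=2/p$ and $w_{ij}=(s_i^p+s_j^p)/2$. Consider the entire family of maps
$$T_zX=\sum_{i,j}w_{ij}^{z/2}X_{ij}.$$
If $\operatorname{Re}z=0$, then $\|T_zX\|_2=\|X\|_2$. If $\operatorname{Re}z=1$, then
$$
\|T_zX\|_2^2=\tfrac12\tau\big(S^p(XX^*+X^*X)\big)\le\|X\|_\infty^2 .
$$
For $0\le\theta\le1$ the map $T_\theta$ is self-adjoint on $L_2$. Stein interpolation, followed by duality, therefore gives
$$
\|T_\theta X\|_2\le\|X\|_{2/(1-\theta)},\qquad\|T_\theta X\|_{2/(1+\theta)}\le\|X\|_2.\tag{5}
$$
We also have
$$
\frac1{k(s_i,s_j)}=\gamma\int_0^1\big((1-t)s_i^p+ts_j^p\big)^{\gamma-1}dt.\tag{6}
$$

Let $1\le p\le2$. Then $x^{\gamma-1}$ is concave, so (6) gives $k(s_i,s_j)\ge\frac p2w_{ij}^{1-\gamma}$. By the second inequality in (5), with $\theta=\gamma-1$,
$$
Q\ge\frac p2\|T_{1-\gamma}B\|_2^2\ge\frac p2\|B\|_p^2 .
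$$
If $\alpha\ge p$, then $H_S(B)\ge Q$. If $\alpha<p$, then (4) gives $H_S(B)\ge\frac\alpha pQ$. This proves part 1 for $p\ge1$.

Let $2\le p\le\alpha$. Then $x^{\gamma-1}$ is convex, so $k(s_i,s_j)\le\frac p2w_{ij}^{1-\gamma}$. The first inequality in (5), with $\theta=1-\gamma$, gives $Q\le\frac p2\|B\|_p^2$. By (4), $0\le H_S(B)\le\frac\alpha pQ$. This proves part 2.

## 4. Proof of Proposition 3 for $p<1$

Fix $0<p<1$ and a simple $S$ with $\tau(S^p)=1$. We use three standard facts.

First, let $d\mu(t)=\frac{\sin\pi p}{\pi}t^{p-1}dt$ on $(0,\infty)$. Then
$$
x^{p-1}=\int\frac{d\mu(t)}{x+t}\quad(x>0),\qquad x^p=p\int\log\Big(1+\frac xt\Big)d\mu(t)\quad(x\ge0).\tag{7}
$$
Second, $\tau\log$ is concave. Hence, for positive invertible $R$ and $R_0$,
$$
\tau\log R-\tau\log R_0\le\tau\big(R_0^{-1}(R-R_0)\big).\tag{8}
$$
Third, every positive invertible block matrix satisfies Schur's formula
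$$
\tau_2\log\begin{pmatrix}P&X\\X^*&Y\end{pmatrix}=\tau\log P+\tau\log(Y-X^*P^{-1}X).\tag{9}
$$
This follows from block Gaussian elimination, because the Fuglede–Kadison determinant [7] is multiplicative and equals $1$ on unitriangular matrices.

For $D\in\mathcal N$ define
$$
q(D)=\sum_{i,j}\frac{s_i^p-s_j^p}{s_i-s_j}\|D_{ij}\|_2^2 .
$$

**Lemma 5.** *Suppose that $\tau(S^{p-1/2}D)=\nu\in[0,1)$, and put $\ell=\frac12\big((1+\nu)^{p-1}+(1-\nu)^{p-1}\big)$. Then*
$$
\tau\big((S+DD^*)^p\big)\le(1+\nu)^p+(1-\nu)^p+p\,\ell\,\big(q(D)+(1-p)\nu^2-1\big).
$$

*Proof.* Put $X=S^{1/2}D$ and $E=X-\nu S$. Then $\tau(S^{p-1}X)=\nu$ and $\tau(S^{p-1}E)=0$. Let
$$
G=\begin{pmatrix}S&X\\X^*&D^*D\end{pmatrix},\qquad G_0=\begin{pmatrix}S&\nu S\\\nu S&S\end{pmatrix}.
$$
For the row $C=(S^{1/2}\ \ D)$ we have $C^*C=G$ and $CC^*=S+DD^*$. Therefore
$$\tau_2(G^p)=\tau\big((S+DD^*)^p\big).$$
Also, $\tau_2(G_0^p)=(1+\nu)^p+(1-\nu)^p$.

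*Step 1: Schur complements.* For $t>0$ the matrices $G+t$ and $G_0+t$ have the same upper left block $P=S+t$. Their Schur complements are
$$R=D^*D+t-X^*P^{-1}X,\qquad R_0=P-\nu^2S^2P^{-1}.$$
Direct calculation gives
$$
R-R_0=D^*D-S-E^*P^{-1}E-\nu\big(SP^{-1}E+E^*P^{-1}S\big)
$$
and
$$R_0^{-1}=\frac12\sum_\pm\big((1\pm\nu)S+t\big)^{-1}.$$
By (7), (9) and (8),
$$
\tau_2(G^p)-\tau_2(G_0^p)\le p\int\tau\big(R_0^{-1}(R-R_0)\big)\,d\mu(t).\tag{10}
$$
We may integrate term by term, since $\|R_0^{-1}\|_\infty=O(1/(1+t))$ and $\|P^{-1}\|_\infty$ is bounded.

By (7), $\int R_0^{-1}d\mu=\ell S^{p-1}$. So $D^*D-S$ contributes $\ell\,\big(\tau(S^{p-1}D^*D)-1\big)$ to the integral in (10).

By homogeneity, $\int R_0^{-1}SP^{-1}d\mu$ is a scalar multiple of $S^{p-1}$. Since $\tau(S^{p-1}E)=0$, the terms linear in $E$ and $E^*$ contribute zero.

*Step 2: the quadratic term.* Put
$$
\omega_{ij}=\int\frac{d\mu(t)}{(s_i+t)(s_j+t)}=\frac{s_j^{p-1}-s_i^{p-1}}{s_i-s_j}.
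$$
In particular $\omega_{ii}=(1-p)s_i^{p-2}$. We have
$$\int\tau(R_0^{-1}E^*P^{-1}E)\,d\mu=\sum_{i,j}\tilde\omega_{ij}\|E_{ij}\|_2^2,$$
where, substituting $t=(1\pm\nu)u$,
$$
\tilde\omega_{ij}=\frac12\sum_\pm\int\frac{d\mu(t)}{(s_i+t)((1\pm\nu)s_j+t)}
=\int\frac12\sum_\pm\frac{(1\pm\nu)^{p-1}}{s_i+u\pm\nu u}\;\frac{d\mu(u)}{s_j+u}.
$$
By convexity of $1/x$,
$$
\frac1{s_i+u\pm\nu u}\ge\frac1{s_i+u}\mp\frac{\nu u}{(s_i+u)^2}.
$$
Since $(1-\nu)^{p-1}\ge(1+\nu)^{p-1}$, it follows that $\tilde\omega_{ij}\ge\ell\,\omega_{ij}$. Thus (10) yields
$$
\tau_2(G^p)-\tau_2(G_0^p)\le p\,\ell\Big(\tau(S^{p-1}D^*D)-1-\sum_{i,j}\omega_{ij}\|E_{ij}\|_2^2\Big).\tag{11}
$$

*Step 3: simplification.* Expanding $E=X-\nu S$ and using $\tau(S^{p-1}X)=\nu$, we get
$$
\sum_{i,j}\omega_{ij}\|E_{ij}\|_2^2=\sum_{i,j}s_i\omega_{ij}\|D_{ij}\|_2^2-(1-p)\nu^2 .
$$
Moreover,
$$
\tau(S^{p-1}D^*D)=\sum_{i,j}s_j^{p-1}\|D_{ij}\|_2^2,\qquad s_j^{p-1}-s_i\omega_{ij}=\frac{s_i^p-s_j^p}{s_i-s_j}.
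$$
So the bracket in (11) equals $q(D)+(1-p)\nu^2-1$. ∎

By (4), there are unique numbers $a\ge b\ge0$ such that
$$
a-b=|m|,\qquad 2ab=Q-\frac p2|m|^2.\tag{12}
$$

**Proposition 6 (rank-two comparison).** *With $a,b$ as in (12), $\;\|B\|_p^p\le a^p+b^p$.*

*Proof.* If $b=0$, then $B=mS$ by (4), and equality holds. Otherwise, after multiplying $B$ by a nonzero complex number, we may assume that $m\ge0$ and $a+b=2$. Write $a=1+\nu$ and $b=1-\nu$ with $0\le\nu<1$. Then
$$
m=2\nu,\qquad Q=2-2(1-p)\nu^2.\tag{13}
$$
Let $Z=\sum_{i,j}B_{ij}/(s_i+s_j)$, so that $B=SZ+ZS$. Put $D_1=Z^*S^{1/2}$ and $D_2=ZS^{1/2}$. Since $\tau(S^pZ)=m/2$ is real,
$$\tau(S^{p-1/2}D_1)=\tau(S^{p-1/2}D_2)=\nu .$$
Also,
$$
q(D_1)+q(D_2)=\sum_{i,j}\frac{s_i^p-s_j^p}{s_i-s_j}\,(s_i+s_j)\|Z_{ij}\|_2^2=Q.\tag{14}
$$
Now factor
$$
B=\begin{pmatrix}S^{1/2}&D_2\end{pmatrix}\begin{pmatrix}D_1^*\\S^{1/2}\end{pmatrix}.
$$
Hölder's inequality $\|UV\|_p\le\|U\|_{2p}\|V\|_{2p}$ in $M_2(\mathcal N)$ and the arithmetic–geometric mean inequality give
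$$
\|B\|_p^p\le\tfrac12\tau\big((S+D_1D_1^*)^p\big)+\tfrac12\tau\big((S+D_2D_2^*)^p\big).
$$
By Lemma 5 and (14), the right side is at most
$$a^p+b^p+p\,\ell\,\big(Q/2+(1-p)\nu^2-1\big).$$
The last bracket vanishes by (13). ∎

We now finish the proof of Proposition 3.

*The case $\alpha<p$.* By (12), the definition of $\Lambda$ with $r=b/a$, and Proposition 6,
$$
H_S(B)=\frac\alpha2(a-b)^2+2ab\ge\Lambda(p,\alpha)(a^p+b^p)^{2/p}\ge\Lambda(p,\alpha)\|B\|_p^2 .
$$
(If $a=0$, then $B=0$ and there is nothing to prove.)

*The case $\alpha\ge p$.* Here $H_S(B)\ge Q=\frac p2(a-b)^2+2ab$. By Proposition 6, it suffices to show that this is at least $2^{1-2/p}(a^p+b^p)^{2/p}$. By homogeneity take $a=1+\nu$ and $b=1-\nu$. The claim becomes
$$
\big(1-(1-p)\nu^2\big)^{p/2}\ge\tfrac12\big((1+\nu)^p+(1-\nu)^p\big)\qquad(0\le\nu\le1).\tag{15}
$$
Expand the left side as $1-\sum_{n\ge1}c_n\nu^{2n}$ and the right side as $1-\sum_{n\ge1}d_n\nu^{2n}$. Then $c_1=d_1=p(1-p)/2$, and
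$$
0<\frac{c_{n+1}}{c_n}=\frac{2n-p}{2n+2}\,(1-p)\le\frac{2n-p}{2n+2}\Big(1-\frac p{2n+1}\Big)=\frac{d_{n+1}}{d_n}.
$$
Hence $c_n\le d_n$ for all $n$. This proves (15) and completes the proof of Proposition 3. ∎

## 5. Proof of the inequalities in Theorems 1 and 2

**Reduction to finite traces.** We use Haagerup's reduction theorem [8, §3]. It states that if $\mathcal M$ is $\sigma$-finite and $0<p<\infty$, then $L_p(\mathcal M)$ embeds isometrically in a space $L_p(\mathcal R)$ which is the closure of an increasing union of isometric copies of spaces $L_p(\mathcal N_j,\tau_j)$. Here each $\tau_j$ is a faithful normal finite trace.

For arbitrary $\mathcal M$, finitely many elements of $L_p(\mathcal M)$ lie in $L_p(e\mathcal Me)$ for a $\sigma$-finite projection $e$, namely the join of their left and right supports. Both sides of (3) are continuous in the coefficients, and $\mathcal N_j$ is dense in $L_p(\mathcal N_j)$. We may therefore assume that the coefficients lie in an algebra $(\mathcal N,\tau)$ as in Section 2.

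**One variable, $p\le2$.** Write $\Lambda=\Lambda(p,\alpha)$. We may assume $\alpha\le2$, since $\Lambda(p,\alpha)=\Lambda(p,2)$ for $\alpha\ge2$ and the right side of (3) is nondecreasing in $\alpha$. Put
$$
W_F(t)=\Big(\int_{\mathbb T}\|F(\sqrt t\,\zeta)\|_p^\alpha\,d\zeta\Big)^{2/\alpha}.
$$
For $\varepsilon>0$ define
$$
F_\varepsilon(z)=\begin{pmatrix}F(z)&0\\\varepsilon1&0\end{pmatrix}\in M_2(\mathcal N),\qquad v(z)=\|F_\varepsilon(z)\|_p^\alpha,\qquad V(t)=\int_{\mathbb T}v(\sqrt t\,\zeta)\,d\zeta .
$$
The map $F_\varepsilon$ takes values in $\Omega_e$ with $e=\operatorname{diag}(1,0)$, so $v$ is smooth and positive. Since $F_\varepsilon$ is holomorphic, the chain rule, Lemma 4 and Proposition 3 give
$$
v_{z\bar z}=\frac\alpha2\,v^{1-2/\alpha}L(F_\varepsilon,F_\varepsilon')\ge\frac\alpha2\,\Lambda\,v^{1-2/\alpha}\|F'\|_p^2.\tag{16}
$$
Green's formula reads
$$
tV'(t)=\int_0^t\!\int_{\mathbb T}v_{z\bar z}(\sqrt s\,\zeta)\,d\zeta\,ds .
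$$
In particular, $V$ is nondecreasing.

Since $\alpha\le2$, Hölder's inequality gives, for $g\ge0$,
$$\int v^{1-2/\alpha}g^2\ge\Big(\int v\Big)^{1-2/\alpha}\Big(\int g^\alpha\Big)^{2/\alpha}.$$
Apply this on each circle with $g=\|F'\|_p$, and use $V(s)^{1-2/\alpha}\ge V(t)^{1-2/\alpha}$ for $s\le t$. We get
$$
tV'(t)\ge\frac\alpha2\,\Lambda\,V(t)^{1-2/\alpha}\int_0^tW_{F'}(s)\,ds .
$$
Equivalently, $(V^{2/\alpha})'(t)\ge\frac\Lambda t\int_0^tW_{F'}(s)\,ds$. Integrate this and let $\varepsilon\to0$. Since $v\to\|F\|_p^\alpha$ locally uniformly, we obtain the Littlewood–Paley inequality
$$
W_F(t)\ge\|A_0\|_p^2+\Lambda\int_0^tW_{F'}(s)\log\frac ts\,ds.\tag{17}
$$

We claim that $W_F(t)\ge\sum_n\Lambda^n\|A_n\|_p^2t^n$, and argue by induction on the degree. The claim is trivial for constants. The induction hypothesis for $F'$ says that
$$W_{F'}(s)\ge\sum_{n\ge1}\Lambda^{n-1}n^2\|A_n\|_p^2s^{n-1}.$$
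Insert this in (17) and use $\int_0^ts^{n-1}\log(t/s)\,ds=t^n/n^2$. This proves the claim. Taking $t=1$ gives (3) for $d=1$, and in particular the inequality in Theorem 1.

**Several variables.** Write $F(z)=\sum_jF_j(z')z_d^j$ with $z'\in\mathbb C^{d-1}$. The one-variable case and the reverse Minkowski inequality for nonnegative functions in $L_{\alpha/2}$ give
$$
\Big(\int_{\mathbb T^d}\|F\|_p^\alpha\Big)^{2/\alpha}\ge\Big\|\sum_j\Lambda^j\|F_j\|_p^2\Big\|_{L_{\alpha/2}(\mathbb T^{d-1})}\ge\sum_j\Lambda^j\Big(\int_{\mathbb T^{d-1}}\|F_j\|_p^\alpha\Big)^{2/\alpha}.
$$
Induction on $d$ proves (3).

**The case $p\ge2$.** By monotonicity in $\alpha$ we may assume $\alpha\ge p$. By part 2 of Proposition 3, $v_{z\bar z}\ge0$ and (16) holds in reverse, with $\alpha/2$ in place of $\Lambda$. So $V$ is still nondecreasing. Since now $\alpha\ge2$, Hölder's inequality, the comparison of $V(s)^{1-2/\alpha}$ with $V(t)^{1-2/\alpha}$, and Minkowski's inequality all reverse. The same argument gives the reverse of (3). ∎

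## 6. Sharpness

Suppose that $\mathcal M$ is not commutative. Then $e\mathcal M(1-e)\ne0$ for some projection $e$. Polar decomposition gives nonzero, orthogonal, equivalent projections $f_1,f_2$, so that
$$(f_1+f_2)\mathcal M(f_1+f_2)\cong M_2(f_1\mathcal Mf_1).$$
For a positive $h\in L_p(f_1\mathcal Mf_1)$ of norm one, $X\mapsto X\otimes h$ is an isometric embedding of $(M_2(\mathbb C),\|\cdot\|_p)$ into $L_p(\mathcal M)$. It therefore suffices to give $2\times2$ examples.

For a positive definite matrix $S$, Lemma 4 and Taylor's formula give
$$
\Big(\int_{\mathbb T}\|S+\rho\zeta B\|_p^\alpha\,d\zeta\Big)^{2/\alpha}=\|S\|_p^2+\rho^2H_S(B)+o(\rho^2)\qquad(\rho\to0).
$$
Thus any admissible constant in (1) or (3) is at most $H_S(B)/\|B\|_p^2$. Any admissible constant in the reverse inequality is at least this ratio.

For $B=S$ the ratio is $\alpha/2$. For $S=I$ and $B=\operatorname{diag}(1,-1)$ it is $p/2$. This proves that $\min(\alpha,p)/2$ is optimal for $1\le p\le2$, and that $\max(\alpha,p)/2$ is optimal for $p\ge2$.

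For $p<1$ and $0\le r\le1$, take
$$
S=\begin{pmatrix}1&0\\0&\delta\end{pmatrix},\qquad B=\begin{pmatrix}1-r&\sqrt r\\\sqrt r&0\end{pmatrix}.
$$
The eigenvalues of $B$ are $1$ and $-r$. We have $m_S(B)=1-r$, and $Q_S(B)\to\frac p2(1-r)^2+2r$ as $\delta\downarrow0$. Hence
$$
\lim_{\delta\downarrow0}\frac{H_S(B)}{\|B\|_p^2}=\frac{\frac\alpha2(1-r)^2+2r}{(1+r^p)^{2/p}} .
$$
If $\alpha<p$, minimizing over $r$ gives $\Lambda(p,\alpha)$. If $\alpha\ge p$, the choice $r=1$ gives $2^{1-2/p}=\Lambda(p,\alpha)$. This completes the proofs of Theorems 1 and 2. ∎
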